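\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\Hn}{\mathbf H^n}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\tL}{\widetilde L}
\newcommand{\tH}{\widetilde H}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Schr\"odinger equations with transport noise]
{Strichartz estimates for Schr\"odinger equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


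\begin{abstract}
We prove that a Brownian transport term restores Strichartz estimates for two Schr\"odinger equations for which they fail: the equation on the Heisenberg group, and the hyperbolic equation on a cylinder with a null period. The propagator is computed exactly, and the noise, integrated along the free trajectories, is shown to separate waves that would otherwise travel together. As an application, the well-posedness threshold of the nonlinear equation drops to the scaling exponent in both cases. On the cylinder the critical space $L^2$ is reached.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of random transport on dispersion. Let $\cL$ be a real self-adjoint operator of second order, let $V_1,V_2$ be smooth, real, divergence free vector fields, and let $B^1,B^2$ be independent Brownian motions. We study equations of the form
\begin{equation}\label{eq:main}
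\left|
\begin{array}{l}
du=-i\cL u\,dt+\ka\,(V_1u\circ dB^1+V_2u\circ dB^2)+i\mu|u|^{2m}u\,dt,\\
u(0)=f.
\end{array}
\right.
\end{equation}
Here $\circ$ is the Stratonovich product, $\ka>0$, $\mu=\pm1$ and $m\geq1$ is an integer. One may regard \eqref{eq:main} as a Schr\"odinger equation with a real vector potential that is white in time. The charge $\|u(t)\|_{L^2}$ is conserved. The noise alone acts by a measure preserving flow, so it conserves every $L^r$ norm, and any gain of integrability has to come from its interaction with $\cL$.

We write $U(t)$ for the unitary propagator of the linear part of \eqref{eq:main}, and $U(t,t')=U(t)U(t')^*$. Solutions are understood in the mild sense,
\begin{equation}\label{eq:mild}
u(t)=U(t)f+i\mu\int_0^tU(t,\si)\big(|u|^{2m}u\big)(\si)\,d\si .
\end{equation}

Transport noise is known to improve the Cauchy theory of transport equations, by the work of Flandoli, Gubinelli and Priola \cite{FGP}, and of fluid equations, see \cite{Agresti} and the references there. For dispersive equations, regularization has been obtained with other kinds of noise. A non-conservative multiplicative noise prevents blow-up with high probability \cite{BRZ}, \cite{SZZ}. A random modulation of the dispersion has been studied in \cite{dBD2}, \cite{DT}, \cite{CG}. It lowers the regularity threshold of strongly non-resonant equations, although this effect is not systematic \cite{Robert1}, \cite{Robert2}. A modulation is a change of time in the free flow, so it cannot help when Strichartz estimates fail because of a wave that keeps its shape.

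This leaves the following question. \emph{Can transport noise produce Strichartz estimates that are false for $\ka=0$, and thereby lower the Sobolev threshold of a nonlinear Schr\"odinger equation?} To our knowledge no example was known. We show that it can, for every $\ka>0$, in two standard situations where such waves exist. In both of them the threshold is lowered as far as scaling permits. By the threshold we mean that of semilinear well-posedness, in which the solution is obtained by iteration.

\subsection{Strichartz estimates on the Heisenberg group}

Let $\Hn=\C^n\times\R$, with points $(w,z)$, $w=x+iy$, and the product
$$
(w,z)(w',z')=\big(w+w',\,z+z'+\tfrac12\Im(\bar w\cdot w')\big).
$$
Its homogeneous dimension is $Q=2n+2$. The horizontal left invariant fields and the sub-Laplacian are
$$
X_j=\p_{x_j}-\tfrac12y_j\p_z,\qquad Y_j=\p_{y_j}+\tfrac12x_j\p_z,\qquad L=-\sum_{j=1}^n(X_j^2+Y_j^2).
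$$
Reversing the sign of $\p_z$ gives the right invariant fields and their sub-Laplacian $\tL$. There are two scales of Folland--Stein spaces,
$$
\|f\|_{H^s}=\|(1+L)^{s/2}f\|_{L^2},\qquad \|f\|_{\tH^s}=\|(1+\tL)^{s/2}f\|_{L^2}.
$$
They are exchanged by the group inversion, and they agree on functions that are radial in $w$.

Bahouri, G\'erard and Xu \cite{BGX} discovered that $e^{-itL}$ does not disperse: there are radial Schwartz functions with $e^{-itL}f(w,z)=f(w,z-nt)$. Hence no $L^q_tL^r$ estimate improves on Sobolev embedding. The known substitutes are local in space \cite{BG} or use mixed norms in $w$ and $z$ \cite{BBG}, \cite{BF}. For the nonlinear equation, the flow map is not smooth below $s=Q/2$, see \cite{BGT}, \cite{GG}. Gassot and Latocca \cite{GL} passed the analogous barrier for the Grushin equation, by up to half a derivative, for randomized data with additional partial regularity.

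We take $\cL=L$, $V_1=X_1$, $V_2=Y_1$ in \eqref{eq:main}. This noise is invariant under left translations and, in law, under dilations. Put
$$
s(q,r)=Q\Big(\frac12-\frac1r\Big)-\frac2q .
$$

\begin{theorem}\label{th:H}
Let $n\geq1$, $\ka>0$ and $T<\infty$. Suppose that
$$
2\leq q<\infty,\qquad 2<r\leq\infty,\qquad \frac1q+\frac1r\leq\frac12,\qquad s>s(q,r).
$$
Then there is a random variable $C_\omega$, with finite moments of all orders, such that almost surely
\begin{equation}\label{eq:strH}
\|U(t)f\|_{L^q([0,T];L^r(\Hn))}\leq C_\omega\min\big(\|f\|_{H^s},\|f\|_{\tH^s}\big)\quad\text{for all }f.
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item The exceptional set does not depend on $f$.
\item The gain over Sobolev embedding is $2/q$ derivatives, up to an arbitrarily small loss. No larger gain is possible, by Proposition \ref{prop:sharp} below.
\item We do not treat $s=s(q,r)$, and we do not claim that the range of $(q,r)$ is the largest possible. It contains all pairs $(q,\infty)$ with $2\le q<\infty$, which are the ones needed below.
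\end{itemize}

\subsection{Application to the nonlinear equation on $\Hn$}

The propagator is unitary on every $\tH^s$. It does not preserve $H^1$, see \eqref{eq:energy}. We therefore pose the nonlinear problem in the right invariant scale. The scaling exponent of \eqref{eq:main} is
$$
s_c=\frac Q2-\frac1m .
$$

\begin{theorem}\label{th:NLSH}
Let $n\geq1$, $\ka>0$ and $s>s_c$. Choose $q\in(2m,\infty)$ with $s>Q/2-2/q$. Almost surely, the following holds. For every $f\in\tH^s$, equation \eqref{eq:mild} has a unique maximal solution
$$
u\in C([0,T^*);\tH^s)\cap L^q_{loc}([0,T^*);L^\infty),\qquad T^*>0.
$$
If $T^*<\infty$, then $\|u(t)\|_{\tH^s}\to\infty$ as $t\to T^*$. On each ball of $\tH^s$ the solutions exist on a common time interval and depend real analytically on $f$.
\end{theorem}

For the cubic equation on $\mathbf H^1$, the threshold thus moves from $2$ to $1$. To see that both numbers are exact, consider the first nonlinear term of the Picard iteration,
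$$
P_t(f)=\int_0^tU(t,\si)\big(|U(\si)f|^{2m}U(\si)f\big)\,d\si .
$$

\begin{proposition}\label{prop:sharp}
Fix $t>0$ and $s\geq0$. The ratio $\|P_t(f)\|_{\tH^s}/\|f\|^{2m+1}_{\tH^s}$ is unbounded if $\ka=0$ and $s<Q/2$. It is almost surely unbounded if $\ka>0$ and $s<s_c$. Likewise, \eqref{eq:strH} fails if $\ka=0$ and $s<Q(1/2-1/r)$, and it fails almost surely if $\ka>0$ and $s<s(q,r)$.
\end{proposition}

The statements for $\ka=0$ are the known ones recalled above.

\subsection{Strichartz estimates for the hyperbolic equation}

Let $\Sigma=\R_x\times\T_y$, where $\T=\R/2\pi\Z$, and consider
\begin{equation}\label{eq:cyl}
du=i\p_x\p_yu\,dt+\ka\,\p_xu\circ(\cos y\,dB^1+\sin y\,dB^2)+i\mu|u|^2u\,dt .
\end{equation}
This is the cubic hyperbolic Schr\"odinger equation with a null periodic direction, in a random shear flow. For $\ka=0$, every function of $x$ alone is a stationary solution of the linear equation. Consequently the $L^4$ estimate loses at least $1/4$ of a derivative, and $P_t$ is unbounded on $H^s(\Sigma)$ for $s<1/2$. This obstruction was identified on $\T^2$ by Wang \cite{Wang} and by Godet and Tzvetkov \cite{GT}. It is absent for $\p_x^2-\p_y^2$ on $\R\times\T$, where the period is not null and Deng, Fan and Zhao \cite{DFZ} proved the $L^4$ estimate without loss; see also \cite{BSTW}. The noise removes the loss in the null case.

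\begin{theorem}\label{th:cyl}
Let $\ka>0$ and let $U(t)$ be the linear propagator of \eqref{eq:cyl}. Then for every $f\in L^2(\Sigma)$,
\begin{equation}\label{eq:strcyl}
\E\int_0^1\|U(t)f\|^4_{L^4(\Sigma)}\,dt\leq C_0\|f\|^4_{L^2},\qquad C_0=C(1+\ka^{-1}).
\end{equation}
\end{theorem}

\subsection{Application to well-posedness in the critical space}

Unlike \eqref{eq:strH}, estimate \eqref{eq:strcyl} holds only in the mean, but it is strong enough for a contraction argument in $L^2$. The Duhamel integral in the next statement is defined in Lemma \ref{le:duh}.

\begin{theorem}\label{th:NLScyl}
Let $\ka>0$ and $f\in L^2(\Sigma)$. Then \eqref{eq:cyl} has a unique maximal adapted solution
$$
u\in C([0,T^*);L^2)\cap L^4_{loc}([0,T^*);L^4),
$$
where $T^*>0$ is a stopping time. It conserves the charge, and $\|u\|_{L^4([0,T^*)\times\Sigma)}=\infty$ almost surely on $\{T^*<\infty\}$. Moreover, there are $\ve,\delta,C>0$, depending only on $\ka$, with the following properties.
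\begin{itemize}
\item If $\|f\|_{L^2}\leq\ve$, then $T^*=\infty$ almost surely.
\item Let $u,u'$ have data $f,f'$. Let $S$ be the first time $t$ at which one of them has $L^4([0,t]\times\Sigma)$ norm $\delta$, or $S=1$ if this does not happen earlier. Then $\E\sup_{t\leq S}\|u(t)-u'(t)\|_{L^2}\leq C\|f-f'\|_{L^2}$.
\end{itemize}
\end{theorem}

Our argument does not cover $\T^2$, where the second null direction is closed as well.

In both models we absorb the first order term by integrating it along the free trajectories. This is a standard device for magnetic Schr\"odinger equations; see \cite{Stefanov} for time dependent potentials, where the resulting phase is small and the aim is to retain the free decay. Here there is no free decay to retain. The integrals along the trajectories are Fourier coefficients of white noise, and the decay comes from their decorrelation in the frequency variable.

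The paper is organized as follows. Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:proof} we reduce Theorem \ref{th:H} to a dispersive estimate. The propagators are constructed in Section \ref{sec:prop}, and the dispersive estimate is proved in Section \ref{sec:disp}. Section \ref{sec:cyl} contains the linear theory on the cylinder, and Section \ref{sec:nl} treats the nonlinear equations. Two elementary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Analysis on the Heisenberg group}

Put $f^\la(w)=\int e^{-i\la z}f(w,z)\,dz$. On the fiber $\la\neq0$ we replace $\p_z$ by $i\la$ and keep the names of the operators. For $a\in\C^n$, let
$$
V_a=\Re a\cdot X+\Im a\cdot Y,\qquad W_ag(w)=e^{V_a}g(w)=e^{\frac{i\la}2\Im(\bar w\cdot a)}g(w+a).
$$
The unitary operators $W_a$ commute with $\tL$, and so does $L$. From $[X_j,Y_j]=i\la$ we get $[-iL,V_a]=V_{2i\la a}$ and
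\begin{equation}\label{eq:weyl}
W_aW_b=e^{\frac{i\la}2\Im(\bar a\cdot b)}W_{a+b},\qquad e^{-itL}W_ae^{itL}=W_{e^{2i\la t}a}.
\end{equation}
Expanding the squares gives $L=\tL-2i\la\sum_j(x_j\p_{y_j}-y_j\p_{x_j})$. Hence
\begin{equation}\label{eq:rot}
e^{-i\tau L}=e^{-i\tau\tL}R_\tau,\qquad R_\tau g(w)=g(e^{-2i\la\tau}w).
\end{equation}

For $\Re c>0$, the kernels of $e^{-cL}$ and $e^{-c\tL}$ on the fiber $\la$ are
\begin{equation}\label{eq:mehler}
\Big(\frac{\la}{4\pi\sinh\la c}\Big)^n\exp\Big(-\frac\la4\coth(\la c)|w-w'|^2\pm\frac{i\la}2\Im(\bar w\cdot w')\Big).
\end{equation}
This is Mehler's formula, see \cite{Gaveau}, continued analytically in $c$.

We also use the product estimate of Coulhon, Russ and Tardivel-Nachef \cite{CRT}: for $s\geq0$,
\begin{equation}\label{eq:prod}
\|fg\|_{\tH^s}\lesssim\|f\|_{\tH^s}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{\tH^s}.
\end{equation}
It is stated there for left invariant fields, and the group inversion transfers it to $\tH^s$.

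\subsection{Wiener integrals}

Let $Z=B^1+iB^2$. We assume that $Z$ is a Brownian motion for a filtration $(\cF_t)$ satisfying the usual conditions. Integration by parts defines $\int_{t'}^te^{i\la\si}dZ_\si$ path by path, as a continuous function of $(\la,t',t)$.

If the deterministic functions $\phi_j$ are orthogonal in $L^2([t',t])$, then the integrals $\int_{t'}^t\phi_j\,dZ$ are independent of one another and of $\cF_{t'}$. Each is a rotation invariant complex Gaussian, with $\E|\int\phi_j\,dZ|^2=2\|\phi_j\|^2_{L^2}$. Its real part has variance $\|\phi_j\|^2_{L^2}$.

From now on, constants may depend on $\ka$ and on the exponents.

\section{Proof of Theorem \ref{th:H}}\label{sec:proof}

In this section and in Section \ref{sec:disp}, $\cL$ stands for either $L$ or $\tL$. The main point is the following lemma, which is proved in Section \ref{sec:disp}.

\begin{lemma}[dispersive estimate]\label{le:disp}
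For each $h>0$ there is a jointly measurable random function $K_h(t,t')$ such that, almost surely,
$$
\|U(t)e^{-h\cL}U(t')^*f\|_{L^\infty}\leq K_h(t,t')\|f\|_{L^1}
$$
for all $t,t'\geq0$ and $f\in L^1\cap L^2$. For every $p<\infty$ and $\ve>0$,
$$
\|K_h(t,t')\|_{L^p(\Omega)}\leq C_{p,\ve}\,h^{-Q/2}\Big(1+\frac{|t-t'|}h\Big)^{-1+\ve}.
$$
\end{lemma}

Assume the lemma for now. Put $\vartheta=1-2/r$ and $q_0=q\vartheta$, so that $2\leq q_0<\infty$. Take $p>q_0$ so large that $s>s(q,r)+2/p$, and define $\nu>1$ by $1/\nu=2/q_0-2/p$. Choose $\ve>0$ with $\nu(1-\ve)>1$, and let $g(\tau)=(1+|\tau|)^{-1+\ve}$. We can write
$$
K_h(t,t')=h^{-Q/2}g\Big(\frac{t-t'}h\Big)\Xi_h(t,t'),\qquad \sup_{h,t,t'}\E\,\Xi_h(t,t')^p<\infty .
$$

Let $\cT_hf(t)=U(t)e^{-h\cL/2}f$ for $0\leq t\leq T$. Given $F$ with values in $L^1\cap L^2$, put $\varphi(t)=\|F(t)\|_{L^1}$. By H\"older's inequality on $[0,T]^2$, followed by Young's inequality,
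\begin{align*}
\|\cT_h^*F\|^2_{L^2}&\leq\iint K_h(t,t')\varphi(t)\varphi(t')\,dt\,dt'\\
&\leq h^{-Q/2}\|\Xi_h\|_{L^p([0,T]^2)}\|g(\cdot/h)\|_{L^\nu(\R)}\|\varphi\|^2_{L^{q_0'}}.
\end{align*}
Young's inequality is applied here to $g^{p'},\varphi^{p'},\varphi^{p'}$, which is allowed because $p'/\nu+2p'/q_0'=2$. Since $\|g(\cdot/h)\|_{L^\nu}=Ch^{1/\nu}$, duality gives
$$
\|\cT_hf\|_{L^{q_0}L^\infty}\leq\Theta_h\,h^{-\frac Q4+\frac1{q_0}-\frac1p}\|f\|_{L^2},\qquad \sup_h\E\,\Theta_h^{2p}<\infty .
$$
We also have $\|\cT_hf\|_{L^\infty L^2}\leq\|f\|_{L^2}$. By H\"older's inequality, for $h\leq1$,
\begin{equation}\label{eq:block}
\|\cT_hf\|_{L^qL^r}\leq\Theta_h^\vartheta\,h^{-\frac12s(q,r)-\frac1p}\|f\|_{L^2}.
\end{equation}

Now write $f=\sum_{j\geq0}f_j$, where $f_j$ is the spectral projection of $f$ to $4^j\leq1+\cL<4^{j+1}$. With $h=4^{-j}$ we have $U(t)f_j=\cT_h(e^{h\cL/2}f_j)(t)$ and
$$
\|e^{h\cL/2}f_j\|_{L^2}\lesssim2^{-js}\|(1+\cL)^{s/2}f\|_{L^2}.
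$$
Summing \eqref{eq:block}, we find that the best constant in \eqref{eq:strH}, for the scale defined by $\cL$, is at most
$$
C\sum_{j\geq0}2^{-j(s-s(q,r)-2/p)}\,\Theta_{4^{-j}}^\vartheta .
$$
This series converges in $L^{2p}(\Omega)$. As $p$ can be taken arbitrarily large, Theorem \ref{th:H} follows.

\section{The construction of the propagators}\label{sec:prop}

\subsection{The Heisenberg group}

Let $e_1=(1,0,\dots,0)\in\C^n$ and
$$
a_\la(t)=\ka\,e_1\int_0^te^{-2i\la\si}dZ_\si,\qquad \theta_\la(t)=-\frac\la2\int_0^t\Im(\bar a_\la\cdot\circ\,da_\la).
$$
By Kolmogorov's criterion, $\theta_\la(t)$ has a version that is continuous in $(\la,t)$. On the fiber $\la$ we define
\begin{equation}\label{eq:U}
U(t)=e^{i\theta_\la(t)}\,e^{-itL}\,W_{a_\la(t)} .
\end{equation}

Let us check the equation on Schwartz functions of $w$. By the first identity in \eqref{eq:weyl} and the Stratonovich chain rule,
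$$
d\big(e^{i\theta_\la}W_{a_\la}\big)=V_{\circ da_\la}\,e^{i\theta_\la}W_{a_\la}.
$$
By the second identity, $e^{-itL}V_{\circ da_\la}e^{itL}=\ka(X_1\circ dB^1+Y_1\circ dB^2)$. Thus $U(t)$ solves the linear part of \eqref{eq:main}. Almost surely, it is a strongly continuous family of unitary operators on $L^2(\Hn)$ that commute with $\tL$.

Since $W_a^*LW_a=L+\la^2|a|^2$ up to terms linear in $a$, and $a_\la(t)$ is centered, we also obtain
\begin{equation}\label{eq:energy}
\E\|L^{1/2}U(t)f\|^2_{L^2}=\|L^{1/2}f\|^2_{L^2}+2\ka^2t\,\|\p_zf\|^2_{L^2}.
\end{equation}

Finally, let $D_Nf(w,z)=N^{Q/2}f(Nw,N^2z)$. These operators are unitary, $\cL D_N=N^2D_N\cL$ for $\cL=L,\tL$, and
\begin{equation}\label{eq:scale}
U(t)D_N=D_NU^{(N)}(N^2t),
\end{equation}
where $U^{(N)}$ is the propagator driven by the Brownian motion $NZ_{t/N^2}$.

\subsection{The cylinder}

Let $\hat f(\xi,y)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x,y)\,dx$. The linear part of \eqref{eq:cyl} becomes the transport equation
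$$
d\hat u+\xi\p_y\hat u\,dt=i\ka\xi\,\hat u\circ\Re(e^{-iy}dZ).
$$
Integrating along its characteristics, we get
\begin{equation}\label{eq:Ucyl}
\widehat{U(t,t')f}(\xi,y)=\exp\Big(i\ka\xi\Re\int_{t'}^te^{-iy+i\xi(t-\si)}dZ_\si\Big)\hat f\big(\xi,y-\xi(t-t')\big).
\end{equation}
Again these operators are unitary and strongly continuous. If $S$ is a finite stopping time, then $U(S+t,S)$ is the propagator driven by the Brownian motion $Z_{S+t}-Z_S$.

\section{Dispersive estimates}\label{sec:disp}

We now prove Lemma \ref{le:disp}. By \eqref{eq:scale} with $N=h^{-1/2}$, it suffices to treat $h=1$. By taking adjoints we may assume that $\tau=t-t'\geq0$. Put $c=1+i\tau$.

\subsection{Pointwise estimates on the kernel}

Let
$$
d_\la=|\sinh\la c|=(\sinh^2\la+\sin^2\la\tau)^{1/2}\geq|\sinh\la|.
$$
Then $\Re\coth(\la c)=\sinh(2\la)/(2d_\la^2)$. Define
$$
A_\la=\frac{|\la|}{d_\la}\leq1,\qquad \rho_\la^2=\max\Big(1,\frac{8d_\la^2}{\la\sinh2\la}\Big).
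$$
Keeping only the first coordinate of $w-w'$, we see that the modulus of \eqref{eq:mehler} is at most $k_\la(w_1-w_1')$, where
$$
k_\la(\zeta)=A_\la\exp(-|\zeta|^2/\rho_\la^2),\qquad\zeta\in\C .
$$

For $|\la|\geq1$ we have $\rho_\la^2\leq6$ and $A_\la\leq\la/\sinh\la$. For $|\la|\leq1$ we have $\la\sinh2\la\geq2\la^2$, and hence
$$
A_\la\rho_\la^2\leq4d_\la/|\la|\leq8+4\min(\tau,1/|\la|).
$$
Therefore
\begin{equation}\label{eq:int}
\int_\R A_\la\,d\la\lesssim1,\qquad \int_\R A_\la\rho_\la^2\,d\la\lesssim\log(2+\tau).
\end{equation}

Next, we compute $U(t)e^{-\cL}U(t')^*$ on each fiber. Introduce
$$
\beta_\la=\ka\int_{t'}^te^{2i\la(t-\si)}dZ_\si,\qquad b_\la(t)=e^{2i\la t}a_\la(t).
$$
If $\cL=\tL$, then \eqref{eq:U}, \eqref{eq:weyl} and \eqref{eq:rot} show that the operator equals $W_{\beta_\la e_1}e^{-c\tL}R_\tau$, up to a unimodular factor. Its kernel is bounded by
$$
k_\la\big(\beta_\la+w_1-e^{2i\la\tau}w_1'\big).
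$$
If $\cL=L$, it equals $W_{b_\la(t)}e^{-cL}W_{-b_\la(t')}$, again up to a unimodular factor. We have $b_\la(t)-b_\la(t')=(\beta_\la+\gamma_\la)e_1$, where $\gamma_\la e_1=(e^{2i\la\tau}-1)b_\la(t')$ is $\cF_{t'}$ measurable. The kernel is now bounded by
$$
k_\la\big(\beta_\la+\gamma_\la+w_1-w_1'\big).
$$
We set $\gamma_\la=0$ in the first case.

The kernel on $\Hn$ is $(2\pi)^{-1}$ times the integral over $\la$ of $e^{i\la(z-z')}$ times the fiber kernel. This integral converges absolutely by \eqref{eq:int}. In particular, we may take $K_1(t,t')=C$ for $\tau\leq1$.

\subsection{Summation over the revivals}

Let $\tau>1$. We split the integral over $\la$ into the progressions
$$
\la_j=\la+\pi j/\tau,\qquad j\in\Z,\quad0<\la<\pi/\tau .
$$
The factor $e^{2i\la_j\tau}$ does not depend on $j$. So the points $w,w'$ enter all terms of a progression through a single complex number, and we may take
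$$
K_1(t,t')=\int_0^{\pi/\tau}\sup_{\zeta\in\C}\sum_{j\in\Z}k_{\la_j}(\beta_{\la_j}+\gamma_{\la_j}-\zeta)\,d\la .
$$
Without noise, all the bumps in this sum would have the same center.

The functions $\si\mapsto e^{2i\la_j(t-\si)}$ are orthogonal on $[t',t]$. Hence, conditionally on $\cF_{t'}$, the centers $\beta_{\la_j}+\gamma_{\la_j}$ are independent Gaussians. Their densities are at most $1/(\pi v)$, where $v=2\ka^2\tau$. Lemma \ref{le:bumps} in the Appendix gives, for every integer $p\geq1$,
$$
\Big\|\sup_\zeta\sum_jk_{\la_j}(\beta_{\la_j}+\gamma_{\la_j}-\zeta)\Big\|_{L^p(\Omega)}\leq C_p\,v^{1/p}\Big(1+\frac1v\sum_jA_{\la_j}\rho_{\la_j}^2\Big).
$$
We integrate over $0<\la<\pi/\tau$, using Minkowski's inequality and \eqref{eq:int}:
$$
\|K_1(t,t')\|_{L^p(\Omega)}\lesssim\tau^{1/p}\Big(\frac1\tau+\frac1\tau\int_\R A_\la\rho_\la^2\,d\la\Big)\lesssim\tau^{-1+1/p}\log(2+\tau).
$$
Norms on $\Omega$ increase with $p$, so we may assume that $1/p<\ve$. This proves Lemma \ref{le:disp}.

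\section{$L^4$ estimates on the cylinder}\label{sec:cyl}

\subsection{Proof of Theorem \ref{th:cyl}}

By density and Fatou's lemma, we may assume that $\hat f$ is continuous with compact support. Write
$$
g_\eta=|\hat f(\xi+\eta,\,y-(\xi+\eta)t)|.
$$
By Plancherel's theorem, $2\pi\int|U(t)f|^4dx$ is an integral over the four frequencies $\xi$, $\xi+a$, $\xi+b$, $\xi+a+b$, of which the middle two are conjugated. By \eqref{eq:Ucyl}, the total random phase in this integral is
$$
\ka\Re\int_0^te^{-iy}\big(-i\Gamma'(t-\si)\big)dZ_\si,\qquad \Gamma(\si)=e^{i\xi\si}(1-e^{ia\si})(1-e^{ib\si}).
$$
It is a centered Gaussian of variance $\ka^2\mathcal V$, where $\mathcal V=\int_0^t|\Gamma'|^2d\si$. Taking the expectation first and absolute values afterwards, we get
\begin{equation}\label{eq:quartic}
\E\int_0^1\|U(t)f\|_{L^4}^4dt\leq\int_0^1\!\!\int_\T\int_{\R^3}e^{-\ka^2\mathcal V/2}\,g_0\,g_a\,g_b\,g_{a+b}\,d\xi\,da\,db\,dy\,dt .
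\end{equation}
We divide the integral into two regions.

\medskip
\noindent{\bf Case 1: $|a|t\leq1$ and $|b|t\leq1$.} We discard the exponential, replace $y$ by $y+\xi t$, and let $y$ run over $[0,2\pi]$. The four functions are then evaluated at $y$, $y-at$, $y-bt$ and $y-(a+b)t$. These points all lie in $J=[-2,2\pi+2]$.

Define $f^\sharp$ on $\R^2$ by $\widehat{f^\sharp}(\xi,y)=|\hat f(\xi,y)|1_J(y)$. The integrand is nonnegative. So the contribution of this region is at most the corresponding integral for $f^\sharp$ over all $t,y,\xi,a,b\in\R$. That integral equals
$$
2\pi\|e^{it\p_x\p_y}f^\sharp\|^4_{L^4(\R^3)}\lesssim\|f^\sharp\|^4_{L^2(\R^2)}\lesssim\|f\|^4_{L^2(\Sigma)}.
$$
Here we used the Strichartz estimate on $\R^2$. It holds because the kernel of $e^{it\p_x\p_y}$ has modulus $(2\pi|t|)^{-1}$, see \cite{KT}.

\medskip
\noindent{\bf Case 2: $\max(|a|,|b|)\,t>1$.} By symmetry, let $|a|\leq|b|$. We have
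$$
\Gamma(\si)=-4e^{i(\xi+(a+b)/2)\si}\psi(\si),\qquad\psi(\si)=\sin(a\si/2)\sin(b\si/2).
$$
Since $\psi$ is real, $|\Gamma'|\geq4|\psi'|$. Lemma \ref{le:trig} in the Appendix then gives $\mathcal V\geq ca^2t$.

Insert this bound in \eqref{eq:quartic}, drop the restriction $|a|\leq|b|$, and use
$$
2g_0g_ag_bg_{a+b}\leq g_0^2g_b^2+g_a^2g_{a+b}^2 .
$$
The two terms contribute equally, by a translation in $\xi$. The integral in $a$ equals $C\ka^{-1}t^{-1/2}$. After replacing $y$ by $y+\xi t$, we are left with
$$
\frac C\ka\int_\R\int_{|b|>1}\int_\T|\hat f(\xi,y)|^2\int_{1/|b|}^1t^{-1/2}|\hat f(\xi+b,y-bt)|^2\,dt\,dy\,db\,d\xi .
$$
Cover $[1/|b|,1]$ by the intervals $[k/|b|,(k+1)/|b|]$ with $1\leq k\leq|b|$. The innermost integral is then at most
$$
\sum_{1\leq k\leq|b|}\Big(\frac k{|b|}\Big)^{-1/2}\frac1{|b|}\,\|\hat f(\xi+b,\cdot)\|^2_{L^2(\T)}\leq2\|\hat f(\xi+b,\cdot)\|^2_{L^2(\T)}.
$$
So this region contributes at most $C\ka^{-1}\|f\|^4_{L^2}$, and \eqref{eq:strcyl} is proved.

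\medskip
By the strong Markov property, \eqref{eq:strcyl} has a conditional form. If $S$ is a finite stopping time and $f\in L^2$ is $\cF_S$ measurable, then
\begin{equation}\label{eq:cond}
\E\Big[\int_S^{S+1}\|U(t,S)f\|^4_{L^4}dt\;\Big|\;\cF_S\Big]\leq C_0\|f\|^4_{L^2}.
\end{equation}

\subsection{The inhomogeneous problem}

In this subsection, and in the proof of Theorem \ref{th:NLScyl}, $\|\cdot\|_r$ denotes the norm of $L^r([0,1]\times\Sigma)$. All processes are progressively measurable. For $G\in L^1_tL^2$, put
$$
\mathcal DG(t)=\int_0^tU(t,\si)G(\si)\,d\si .
$$
If $u=U(t)f+\mathcal DG$, then $U(t)^*u(t)$ is absolutely continuous, and
\begin{equation}\label{eq:mass}
\|u(t)\|^2_{L^2}=\|f\|^2_{L^2}+2\Re\int_0^t\langle G,u\rangle\,d\si .
\end{equation}

The usual duality argument is not available, because it destroys adaptedness. We use instead the decomposition of Christ and Kiselev \cite{CK}, performed with stopping times, together with \eqref{eq:mass}.

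\begin{lemma}\label{le:duh}
There is a constant $C_1=C_1(\ka)$ such that
\begin{equation}\label{eq:duh}
\E\Big(\|\mathcal DG\|_4+\sup_{t\leq1}\|\mathcal DG(t)\|_{L^2}\Big)\leq C_1\,\E\|G\|_{4/3}.
\end{equation}
Consequently $\mathcal D$ extends by continuity to all processes with $\E\|G\|_{4/3}<\infty$. The extension takes values in $C_tL^2\cap L^4$ and satisfies \eqref{eq:mass}.
\end{lemma}

\begin{proof}
Fix $M$. We first consider only processes with $\|G(t)\|_{L^2}\leq M\|G(t)\|_{L^{4/3}}$. This class is closed under restriction to random time intervals. Let $K$ be the least constant such that
$$
\E\|\mathcal DG\|_4^4\leq K^4
$$
for all $G$ in the class with $\|G\|_{4/3}\leq1$ almost surely.

\emph{Step 1: $K$ is finite.} For such $G$ we have $\|G\|_{L^1L^2}\leq M$. By Minkowski's and H\"older's inequalities,
$$
\|\mathcal DG\|_4^4\leq M^3\int_0^1\frac{\|U(\cdot,\si)G(\si)\|^4_{L^4([\si,1]\times\Sigma)}}{\|G(\si)\|_{L^2}^3}\,d\si ,
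$$
where the quotient is taken to be zero if $G(\si)=0$. Now \eqref{eq:cond} gives $K^4\leq C_0M^4$.

\emph{Step 2: $K$ is bounded independently of $M$.} The function
$$
\chi(t)=\frac12\Big(t+\int_0^t\|G(\si)\|^{4/3}_{L^{4/3}}d\si\Big)
$$
is adapted, continuous and strictly increasing, with $\chi(1)\leq1$. For $j\geq1$ and $0\leq k<2^j$, let
$$
I_{j,k}=\{t\in[0,1):k2^{-j}\leq\chi(t)<(k+1)2^{-j}\}=[S_{j,k},S_{j,k+1}).
$$
Here $S_{j,k}=\min(1,\inf\{t:\chi(t)\geq k2^{-j}\})$ is a stopping time, and $\|1_{I_{j,k}}G\|_{4/3}\leq\delta_j:=2^{3(1-j)/4}$.

Each pair $\si<t<1$ lies in exactly one product $I_{j,k}\times I_{j,k+1}$ with $k$ even. It is determined by the first binary digit in which $\chi(\si)$ and $\chi(t)$ differ. Thus
$$
\mathcal DG(t)=\sum_{j\geq1}\sum_{k\text{ even}}1_{I_{j,k+1}}(t)\,U(t,S_{j,k+1})f_{j,k},
$$
where $f_{j,k}=\mathcal D(1_{I_{j,k}}G)(S_{j,k+1})$ is $\cF_{S_{j,k+1}}$ measurable. By \eqref{eq:mass},
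$$
\|f_{j,k}\|^2_{L^2}\leq2\delta_j\|\mathcal D(1_{I_{j,k}}G)\|_4 .
$$
The definition of $K$ then gives $\E\|f_{j,k}\|^4_{L^2}\leq4K^2\delta_j^4$.

For fixed $j$, the intervals $I_{j,k+1}$ are disjoint. So \eqref{eq:cond} and the triangle inequality in $j$ yield
$$
K\leq\sum_{j\geq1}\big(C_0\,2^{j-1}\cdot4K^2\delta_j^4\big)^{1/4}\leq5\,C_0^{1/4}K^{1/2}.
$$
Since $K$ is finite, $K\leq K_0:=25\,C_0^{1/2}$. This bound holds on every filtered probability space carrying $Z$.

\emph{Step 3: general $G$.} Let $G$ be in the class, with $\E\|G\|_{4/3}<\infty$. For $l\in\Z$, let
$$
S_l=\min\big(1,\inf\{t:\|1_{[0,t]}G\|_{4/3}>2^l\}\big),\qquad G_l=1_{[S_l,S_{l+1})}G .
$$
Then $G=\sum_lG_l$ and $\|G_l\|_{4/3}\leq2^{l+1}$. Also, $G_l$ vanishes outside the event
$$
E_l=\{S_l<1\}=\{\|G\|_{4/3}>2^l\}\in\cF_{S_l}.
$$
Under $\Prob(\,\cdot\,|E_l)$, the process $Z_{S_l+t}-Z_{S_l}$ is a Brownian motion for $(\cF_{S_l+t})$. Step 2 therefore gives $\E\|\mathcal DG_l\|_4\leq2^{l+1}K_0\Prob(E_l)$. Summing over $l$, we obtain
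$$
\E\|\mathcal DG\|_4\leq4K_0\,\E\|G\|_{4/3}.
$$

For an arbitrary $G\in L^1_tL^2$, we restrict $G$ to the times where $\|G(t)\|_{L^2}\leq M\|G(t)\|_{L^{4/3}}$, let $M\to\infty$, and use Fatou's lemma. The bound for the second term of \eqref{eq:duh} follows from \eqref{eq:mass}, which gives
$$
\sup_t\|\mathcal DG(t)\|_{L^2}\leq\|G\|_{4/3}+\|\mathcal DG\|_4 .
$$
Finally, every $G$ with $\E\|G\|_{4/3}<\infty$ is the limit in this norm of the processes $G1_{\{|G|\leq M\}}$, which belong to $L^1_tL^2$. This defines the extension, and \eqref{eq:mass} passes to the limit.
\end{proof}

The same approximation shows that, for a stopping time $S$, we have $\mathcal DG=\mathcal D(1_{[0,S]}G)$ on $[0,S]$. It also shows that $\mathcal DG(t)=U(t,S)\mathcal DG(S)+\mathcal D(1_{(S,1]}G)(t)$ for $t\geq S$. Longer time intervals are handled by concatenation. A solution of \eqref{eq:cyl} is an adapted process that satisfies \eqref{eq:mild} on $[0,S]$ whenever $S<T^*$ is a bounded stopping time and $\|u\|_{L^4([0,S]\times\Sigma)}$ is a bounded random variable.

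\section{The nonlinear equations}\label{sec:nl}

\subsection{Proof of Theorem \ref{th:NLSH}}

Fix a path for which \eqref{eq:strH} holds with the exponents $(q,\infty)$ on every interval $[0,T]$, $T\in\mathbf N$. Fix also $T$, and let $I\subset[0,T]$ be an interval with left endpoint $t_0$. Put $\mathcal X=C(I;\tH^s)\cap L^q(I;L^\infty)$.

We apply \eqref{eq:strH} to $U(t_0)^*f$ and to $U(\si)^*F(\si)$, and use that $U$ is unitary on $\tH^s$. By Minkowski's inequality,
$$
\Big\|U(t,t_0)f+\int_{t_0}^tU(t,\si)F(\si)\,d\si\Big\|_{\mathcal X}\leq(1+C_\omega)\big(\|f\|_{\tH^s}+\|F\|_{L^1(I;\tH^s)}\big).
$$
On the other hand, \eqref{eq:prod} and H\"older's inequality in time give
$$
\|u_1\cdots u_{2m+1}\|_{L^1(I;\tH^s)}\lesssim|I|^{1-2m/q}\prod_{j=1}^{2m+1}\|u_j\|_{\mathcal X},
$$
and complex conjugation is an isometry of $\mathcal X$.

Let $\|f\|_{\tH^s}\leq R$. Then the right side of \eqref{eq:mild}, started at $t_0$, is a contraction on the ball of radius $2(1+C_\omega)R$ in $\mathcal X$, provided that
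$$
|I|^{1-2m/q}(1+C_\omega)^{2m+1}R^{2m}
$$
is small. This map is a continuous polynomial over $\R$, so its fixed point is real analytic in $f$. The same estimates on short intervals give uniqueness in $\mathcal X$. The admissible length $|I|$ does not depend on $t_0$, which gives the blow-up alternative.

\subsection{Proof of Proposition \ref{prop:sharp}}

Take a nonzero $\phi\in C_0^\infty((1,2))$ and let
$$
f(w,z)=\int e^{i\la z}e^{-\la|w|^2/4}\phi(\la)\,d\la,\qquad f_N=D_Nf,\quad N\geq1 .
$$
On each fiber, $e^{-\la|w|^2/4}$ is an eigenfunction of both $L$ and $\tL$, with eigenvalue $n\la$. Hence $\|f_N\|_{H^s}=\|f_N\|_{\tH^s}\sim N^s$ for every real $s$. Pairing $P_t(f_N)$ with $U(t)f_N$, we find
\begin{equation}\label{eq:pair}
N^{-s}\|P_t(f_N)\|_{\tH^s}\gtrsim\int_0^t\|U(\si)f_N\|^{2m+2}_{L^{2m+2}}\,d\si .
\end{equation}

If $\ka=0$, then $U(\si)f_N(w,z)=f_N(w,z-n\si)$. Its $L^r$ norm equals $cN^{Q(1/2-1/r)}$ for all $\si$, so the right side of \eqref{eq:pair} is $ctN^{mQ}$. Both claims for $\ka=0$ follow as $N\to\infty$.

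If $\ka>0$, then by \eqref{eq:scale} the norm $\|U(\cdot)f_N\|_{L^q([0,N^{-2}];L^r)}$ has the same law as
$$
N^{s(q,r)}\|U(\cdot)f\|_{L^q([0,1];L^r)},
$$
and the last norm is almost surely positive. So the ratio of the two sides of \eqref{eq:strH} tends to infinity in probability when $s<s(q,r)$. Now take $q=r=2m+2$, for which $q\,s(q,r)=mQ-2$. By \eqref{eq:pair}, the ratio $\|P_t(f_N)\|_{\tH^s}/\|f_N\|^{2m+1}_{\tH^s}$ tends to infinity in probability when $2ms<mQ-2$. In both cases the supremum over $N$ is almost surely infinite.

\subsection{Proof of Theorem \ref{th:NLScyl}}

We truncate the nonlinearity in the manner of de Bouard and Debussche \cite{dBD1}. Put
$$
\theta_u(t)=\min\Big(1,\big(2-\delta^{-1}\|1_{[0,t]}u\|_4\big)_+\Big),\qquad \mathcal N(u)=i\mu\,\theta_u|u|^2u .
$$
We claim that
\begin{equation}\label{eq:lip}
\|\mathcal N(u)-\mathcal N(u')\|_{4/3}\leq C\delta^2\|u-u'\|_4 .
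\end{equation}
Indeed, by symmetry we may assume that the support of $\theta_u$ is contained in that of $\theta_{u'}$. Write
$$
\theta_u|u|^2u-\theta_{u'}|u'|^2u'=\theta_u\big(|u|^2u-|u'|^2u'\big)+(\theta_u-\theta_{u'})|u'|^2u' .
$$
On the support of the first term, both $u$ and $u'$ have $L^4$ norm at most $2\delta$. On the support of the second, this holds for $u'$, and $|\theta_u-\theta_{u'}|\leq\delta^{-1}\|u-u'\|_4$. H\"older's inequality now gives \eqref{eq:lip}.

Fix $\delta$ with $CC_1\delta^2\leq1/2$. By \eqref{eq:cond}, \eqref{eq:duh} and \eqref{eq:lip}, the map
$$
u\mapsto U(t)f+\mathcal D\mathcal N(u)
$$
is a contraction on the adapted processes in $L^1(\Omega;L^4([0,1]\times\Sigma))$. This is true for every $\cF_0$ measurable $f$ with bounded $L^2$ norm. The fixed point has paths in $C_tL^2$, and it conserves the charge by \eqref{eq:mass}. The same three estimates show that two fixed points satisfy
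$$
\E\sup_{t\leq1}\|u(t)-u'(t)\|_{L^2}\lesssim\|f-f'\|_{L^2}
$$
for deterministic data. Multiplying the equation by the indicator of an event in $\cF_0$, we also get
\begin{equation}\label{eq:apriori}
\E\big[\|u\|_4\;\big|\;\cF_0\big]\leq2C_0^{1/4}\|f\|_{L^2}.
\end{equation}

Let $S_1=\min(1,\inf\{t:\|1_{[0,t]}u\|_4\geq\delta\})$. Then $S_1>0$, and $u$ solves \eqref{eq:cyl} on $[0,S_1]$. This proves the local existence and the Lipschitz bound.

We restart at $S_1$ with the data $u(S_1)$, and continue in the same way. This yields stopping times $S_1<S_2<\cdots$ and a solution on $[0,T^*)$, where $T^*=\lim S_k$. On each step, either $S_{k+1}-S_k=1$ or the $L^4$ norm of $u$ over $[S_k,S_{k+1}]\times\Sigma$ equals $\delta$. If $T^*<\infty$, the second alternative occurs infinitely often. This is the blow-up criterion.

For uniqueness, let $u'$ be another solution with the same data. Stop both solutions at a time $S\leq1$ before which both exist and have $L^4$ norm at most $\delta$. Then \eqref{eq:duh} and \eqref{eq:lip} give
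$$
\E\|1_{[0,S]}(u-u')\|_4\leq\tfrac12\E\|1_{[0,S]}(u-u')\|_4,
$$
so $u=u'$ on $[0,S]$. Repeating this on the successive steps shows that $u=u'$ as long as both exist.

Finally, suppose that $\|f\|_{L^2}\leq\ve:=\delta/(4C_0^{1/4})$. By conservation of charge, \eqref{eq:apriori} and Chebyshev's inequality,
$$
\Prob\big(S_{k+1}-S_k=1\;\big|\;\cF_{S_k}\big)\geq\tfrac12\quad\text{for all }k .
$$
By the conditional Borel--Cantelli lemma, almost surely infinitely many steps have length one. Hence $T^*=\infty$.

\section{Appendix}

\subsection{Sums of randomly centered bumps}

\begin{lemma}\label{le:bumps}
Let $\zeta_j$, $j\in\Z$, be independent complex random variables with densities bounded by $1/(\pi v)$. Let $0\leq A_j\leq1$ and $\rho_j\geq1$, and put $M=\sum_jA_j\rho_j^2$. Then for every integer $p\geq1$,
$$
\Big\|\sup_{\zeta\in\C}\sum_jA_je^{-|\zeta_j-\zeta|^2/\rho_j^2}\Big\|_{L^p(\Omega)}\leq C_p\,v^{1/p}\Big(1+\frac Mv\Big).
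$$
\end{lemma}

\begin{proof}
Let $F_j(\zeta)=A_j\exp(-|\zeta_j-\zeta|^2/(2\rho_j^2))\in[0,1]$. If $|\zeta'-\zeta|\leq1$, then $|\zeta_j-\zeta'|^2\leq2|\zeta_j-\zeta|^2+2$. So the $j$th term of the sum at $\zeta$ is at most $eF_j(\zeta')$. Averaging over $\zeta'$, we see that the $p$th power of the supremum is at most
$$
\frac{e^p}\pi\int_\C\Big(\sum_jF_j(\zeta)\Big)^pd\zeta .
$$
The function $\Phi(\zeta)=\sum_j\E F_j(\zeta)$ satisfies $\Phi\leq2M/v$ and $\int_\C\Phi=2\pi M$.

Expand the $p$th power and group the terms according to which indices coincide. By independence and the inequality $F_j^k\leq F_j$, a pattern with $l$ distinct indices contributes at most $\Phi^l$ to the expectation. Hence
$$
\E\int_\C\Big(\sum_jF_j\Big)^p\leq C_p\int_\C\Phi\,(1+\Phi)^{p-1}\leq C_p'M\Big(1+\frac Mv\Big)^{p-1}\leq C_p'\,v\Big(1+\frac Mv\Big)^p .
$$
\end{proof}

\subsection{A lower bound for the variance}

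\begin{lemma}\label{le:trig}
Let $|a|\leq|b|$, $|b|t\geq1$ and $\psi(\si)=\sin(a\si/2)\sin(b\si/2)$. Then
$$
\int_0^t\psi'(\si)^2\,d\si\geq c\,a^2t
$$
with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
We may assume that $0<a\leq b$. Put $\alpha=a/b$ and $A(\si)=(2/\alpha)\sin(\alpha\si/2)$. Then $A''=-\alpha^2A/4$, and $A^2+A'^2\geq1$ everywhere. By rescaling,
\begin{equation}\label{eq:resc}
\int_0^t\psi'^2\,d\si=\frac{b\alpha^2}4\int_0^{bt}\Big(\frac d{d\si}\big[A(\si)\sin(\si/2)\big]\Big)^2d\si .
\end{equation}

Consider the quantity
$$
\int_0^1\Big(\frac d{d\si}\big[\widetilde A(\si)\sin(\si/2+\theta)\big]\Big)^2d\si ,
$$
where $\theta\in[0,2\pi]$, $\alpha\in[0,1]$, and $\widetilde A$ is a real solution of $\widetilde A''=-\alpha^2\widetilde A/4$ with $\widetilde A(0)^2+\widetilde A'(0)^2=1$. It is a continuous function on a compact set of parameters. If it vanished, the entire function $\widetilde A(\si)\sin(\si/2+\theta)$ would be constant. Since this function has zeros, we would get $\widetilde A\equiv0$, which is impossible. So the quantity has a positive lower bound $c_0$.

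By translation and homogeneity, each unit interval contributes at least $c_0$ to the integral on the right of \eqref{eq:resc}. The interval $[0,bt]$ contains at least $bt/2$ disjoint unit intervals, and the lemma follows with $c=c_0/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agresti} A. Agresti, \emph{On the absence of blow-up in the 3D Navier--Stokes equations with transport noise}, arXiv:2607.15140.

\bibitem{BBG} H. Bahouri, D. Barilari, I. Gallagher, \emph{Strichartz estimates and Fourier restriction theorems on the Heisenberg group}, J. Fourier Anal. Appl. 27 (2021).

\bibitem{BG} H. Bahouri, I. Gallagher, \emph{Local dispersive and Strichartz estimates for the Schr\"odinger operator on the Heisenberg group}, arXiv:2012.08301.

\bibitem{BGX} H. Bahouri, P. G\'erard, C.-J. Xu, \emph{Espaces de Besov et estimations de Strichartz g\'en\'eralis\'ees sur le groupe de Heisenberg}, J. Anal. Math. 82 (2000), 93--118.

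\bibitem{BRZ} V. Barbu, M. R\"ockner, D. Zhang, \emph{Stochastic nonlinear Schr\"odinger equations: no blow-up in the non-conservative case}, J. Differential Equations 263 (2017).

\bibitem{BF} D. Barilari, S. Flynn, \emph{Refined Strichartz estimates for sub-Laplacians in Heisenberg and $H$-type groups}, arXiv:2501.04415.

\bibitem{BSTW} E. Ba\c{s}ako\u{g}lu, C. Sun, N. Tzvetkov, Y. Wang, \emph{Hyperbolic nonlinear Schr\"odinger equations on $\R\times\T$}, arXiv:2504.15836.

\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Bilinear eigenfunction estimates and the nonlinear Schr\"odinger equation on surfaces}, Invent. Math. 159 (2005), 187--223.

\bibitem{CG} K. Chouk, M. Gubinelli, \emph{Nonlinear PDEs with modulated dispersion I: nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 40 (2015), 2047--2081.

\bibitem{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

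\bibitem{CRT} T. Coulhon, E. Russ, V. Tardivel-Nachef, \emph{Sobolev algebras on Lie groups and Riemannian manifolds}, Amer. J. Math. 123 (2001), 283--342.

\bibitem{dBD1} A. de Bouard, A. Debussche, \emph{A stochastic nonlinear Schr\"odinger equation with multiplicative noise}, Comm. Math. Phys. 205 (1999), 161--181.

\bibitem{dBD2} A. de Bouard, A. Debussche, \emph{The nonlinear Schr\"odinger equation with white noise dispersion}, J. Funct. Anal. 259 (2010), 1300--1321.

\bibitem{DT} A. Debussche, Y. Tsutsumi, \emph{1D quintic nonlinear Schr\"odinger equation with white noise dispersion}, J. Math. Pures Appl. 96 (2011), 363--376.

\bibitem{DFZ} Y. Deng, C. Fan, Z. Zhao, \emph{Sharp $L^4$ Strichartz estimate for hyperbolic Schr\"odinger equation on $\R\times\T$}, arXiv:2511.15157.

\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, \emph{Well-posedness of the transport equation by stochastic perturbation}, Invent. Math. 180 (2010), 1--53.

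\bibitem{GL} L. Gassot, M. Latocca, \emph{Probabilistic local well-posedness for the Schr\"odinger equation posed for the Grushin Laplacian}, arXiv:2103.03560.

\bibitem{Gaveau} B. Gaveau, \emph{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. 139 (1977), 95--153.

\bibitem{GG} P. G\'erard, S. Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 761--810.

\bibitem{GT} N. Godet, N. Tzvetkov, \emph{Strichartz estimates for the periodic non elliptic Schr\"odinger equation}, arXiv:1207.0213.

\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{Robert1} T. Robert, \emph{Remarks on nonlinear dispersive PDEs with rough dispersion management}, arXiv:2410.23038.

\bibitem{Robert2} T. Robert, \emph{Regularization by noise for some strongly non-resonant modulated dispersive PDEs}, arXiv:2410.23051.

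\bibitem{SZZ} M. Spitz, D. Zhang, Z. Zhao, \emph{Regularization by noise for the energy- and mass-critical nonlinear Schr\"odinger equations}, arXiv:2505.05421.

\bibitem{Stefanov} A. Stefanov, \emph{Strichartz estimates for the magnetic Schr\"odinger equation}, Adv. Math. 210 (2007), 246--303.

\bibitem{Wang} Y. Wang, \emph{Periodic cubic hyperbolic Schr\"odinger equation on $\T^2$}, arXiv:1205.5205.

\end{thebibliography}

\end{document}
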